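# Translational Correlations of Strongly Pinned Flux Lines at the Surface of a Type-II Superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study flexible, interacting flux lines in a superconducting slab, with a $1/r$ repulsion between their tips. Gaussian hydrodynamics predicts that the surface structure factor of a weakly pinned flux liquid vanishes linearly with wave vector. We prove a linear law for a microscopic model, without assuming a liquid phase, weak disorder or decay of correlations. The pinning may be any bounded random potential of finite range, including point and columnar defects. At every positive temperature and almost every field, the surface structure factor averaged over $|q|\le\varepsilon$ lies between two positive multiples of $\varepsilon$. The hydrodynamic slope is a lower bound at all fields. Every cross section of the array is hyperuniform at all fields, whatever the correlations of the pinning potential.

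## 1. Introduction

A Bitter decoration records where flux lines leave a superconductor [1]. The stray field makes these tips repel as $1/r$ [2], so their pattern need not reflect the bulk [3]. Marchetti and Nelson [4] analyzed this competition with a quadratic free energy for a flux liquid of density $n$ in a slab of thickness $L$. At small wave vector their thermal structure factor is

$$S^T(q)\simeq\frac{nk_BT}{2B_2(q)+B_3L}\simeq s_0\,q,\qquad B_2(q)=\frac{n^2\phi_0^2}{4\pi q},\qquad s_0=\frac{2\pi k_BT}{n\phi_0^2},\tag{1.1}$$

where $B_3$ is the bulk modulus and $\phi_0$ the flux quantum. Weak disorder, coupled linearly to the smoothed density, adds terms of order $q^2$. They later treated decorations of both faces [5].

Patterns with $S(q)\to0$ are now called hyperuniform, and the linear law defines class II [6]. Rumi et al. [7], neglecting the stray field, argued that columnar defects or a finite thickness destroy hyperuniformity, and that the Bragg glass is marginal. Planar defects [8] and thickness effects [9,10] have since been examined in detail. These theories rely on elastic or scaling approximations. They do not decide whether (1.1) survives dislocations, glassiness and strong pinning.

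The question is difficult even for unpinned point charges. The classical sum rules assume decay of correlations [11,12]. Hyperuniformity has been proved for the planar logarithmic gas [13], and optimal fluctuation bounds for power-law gases in one dimension [14]. For power-law gases in higher dimension, Peilen and Serfaty [15] obtain local laws and fluctuation bounds, with a central limit theorem for small exponents. We know of no published determination of the order of $S(q)$ for the planar $1/r$ interaction at arbitrary coupling.

We work with the line model of Section 2. Its short-distance cutoffs are a grid for the stray field, bounded pair and pinning energies, and a bound on the wandering of a line. All may have arbitrary fixed values. Let $N_z(x)$ count the lines in grid cell $x$ at depth $z$. In the limit of a wide slab define

$$\mathbb E\big\langle (N_z(x)-n)(N_z(y)-n)\big\rangle=n\int\frac{d^2q}{(2\pi)^2}\,e^{iq\cdot(x-y)}S_z(q).\tag{1.2}$$

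Brackets denote the thermal average and $\mathbb E$ the disorder average. In general $S_z$ is a positive measure, which includes any Bragg peaks. It dominates its thermal part $S_z^T$, defined from the thermal covariance. Let $\bar S_z(\varepsilon)$ be the mean of $S_z$ over the disc $|q|\le\varepsilon$.

The field is specified by $\theta=(n,h)$, where $n=B_z/\phi_0>0$ and $h$ is proportional to the in-plane applied field. Let $f(\theta)$ be the free energy per unit area. Call $\theta_0$ *regular* if $f$ is differentiable there and, for small $\delta$,

$$f(\theta_0+\delta)\ge f(\theta_0)+\delta\cdot\nabla f(\theta_0)-C|\delta|^2.\tag{1.3}$$

Our main result is the following.

**Theorem 1.** *Let $T>0$, $L<\infty$, and let the pinning have finite range and any strength. Then $f$ exists, Lebesgue-almost every $\theta$ is regular, and at every regular $\theta$*

$$\tfrac23 s_0\,\varepsilon\,(1-C\varepsilon)\ \le\ \bar S_L(\varepsilon)\ \le\ C\varepsilon\qquad\text{for all small }\varepsilon.\tag{1.4}$$

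Two conclusions need neither regularity nor finite range.

**Theorem 2.** *For every bounded pinning potential, every $\theta$ and every depth $z$,*

$$S^T_z(q)\ge\frac{nk_BT}{2B_2(q)+C},\qquad\qquad\int d^2q\,\frac{S_z(q)}{q^2}<\infty .\tag{1.5}$$

*In particular $\bar S_z(\varepsilon)\to0$.*

Several ingredients have precedents. The lower bound is a long-range version of Ginibre's insertion inequality [16]. Maximum principles and potential bounds have been used for Coulomb gases by Thoma and by Cohen and Hernández [17]. Deducing fluctuations from near-additivity and smoothness of the free energy is an idea developed in [15,18].

The main new step concerns additivity. With $1/r$ forces, an interface of length $\ell$ can have energy of order $\ell\ln\ell$ [19]. We show that at a regular field a square can be cut out of any environment at a cost of order $\ell$ only. No line is displaced in the argument, which is why strong pinning can be treated.

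Section 2 defines the model and proves Theorem 2. Section 3 proves Theorem 1 and also treats fields exactly along the $c$ axis. Section 4 discusses consequences and limitations. The local estimates used throughout are proved in Appendix A.

## 2. Microscopic Free Energy and Surface Structure Function

### The model

Set $k_BT=1$ and take the grid spacing as the unit of length, so that cells are labelled by $x\in\mathbb Z^2$. Write $[x]=1+|x|$, and $(\cdot,\cdot)$ for the scalar product over cells.

A line $\gamma$ is a curve $r(z)$, or a stack of pancake vortices. Its bottom cell is $x_\gamma$. Its elastic Boltzmann weight is a measure $m(d\gamma)$, invariant under grid translations, with unit mass per bottom cell. We assume that each line stays within a distance $D$ of $x_\gamma$. We also assume that *vertical* lines, which remain in one cell, have mass $m_0>0$ per cell.

The bulk interaction $u(\gamma,\gamma')$ is symmetric and invariant under grid translations. It is the sum of a nonnegative kernel and a positive semidefinite kernel, each bounded in modulus by $C[x_\gamma-x_{\gamma'}]^{-4}$. This includes screened London interactions with a core cutoff.

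The pinning energy $V(\gamma)$ is bounded. It has *finite range* if it is a translation-covariant function of $\gamma$ and of independent, identically distributed variables attached to the cells within a fixed distance of $x_\gamma$. Point defects, columnar defects and short-range surface roughness are all of this form.

For the stray field let $G(x)$ be the Green function of simple random walk on $\mathbb Z^3$, restricted to a plane. Then $\hat G(q)=3/|q|+O(|q|)$. Also $G=(1-P)^{-1}$, where $P(x)$ is the probability that the walk first returns to the plane at $x$. The standard Green function and Poisson kernel estimates [20] give

$$|\nabla^jG(x)|\le C[x]^{-1-j}\ \ (j\le3),\qquad c[x]^{-3}\le P(x)\le C[x]^{-3},\qquad|\nabla P(x)|\le C[x]^{-4},\tag{2.1}$$

where $\nabla$ is a lattice difference. Each face $z=0,L$ has energy $\frac g4(N_z-n,G(N_z-n))$. The choice $g=\phi_0^2/6\pi$ reproduces the surface energy of [4] at long wavelengths:

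$$g\hat G(q)=2B_2(q)/n^2+O(1).\tag{2.2}$$

Give each line a charge $a_\gamma$ consisting of $\frac12$ at each end cell. Let $p_\gamma$ be the unit current along a shortest lattice path from its bottom cell to its top cell, chosen covariantly. Summing over lines gives

$$\rho=\sum_j a_{\gamma_j}=\tfrac12(N_0+N_L),\qquad p=\sum_jp_{\gamma_j},\qquad N_L=\rho-\tfrac12\operatorname{div}p.\tag{2.3}$$

The two surface energies add up to $\frac g2(\rho-n,G(\rho-n))+\frac12(p,Kp)$, with $K=\frac g4\operatorname{div}^\dagger G\operatorname{div}$. This dipolar kernel is positive semidefinite and satisfies

$$|K(x)|\le C[x]^{-3},\qquad|\nabla K(x)|\le C[x]^{-4},\qquad\sum_xK(x)=0.\tag{2.4}$$

The proof needs samples with weakened bonds and nonuniform fields, so we define a family of systems. Let $\Omega$ be a finite set of cells, and admit the lines whose lattice paths lie in $\Omega$. Let $\kappa(x,y)\in[0,1]$ be a symmetric positive semidefinite matrix on $\Omega$. Put

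$$P_\kappa(x,y)=\kappa(x,y)P(x-y),\qquad K_\kappa(x,y)=\kappa(x,y)K(x-y),$$

$$G_\kappa=(1-P_\kappa)^{-1},\qquad k=(1-P_\kappa)1 .$$

The geometric series shows that $0\le G_\kappa(x,y)\le G(x-y)$. For a field $\theta(x)=(b(x),h(x))$ and constants $Y^*=(\varphi^*,p^*)$, let

$$\begin{aligned}H={}&\tfrac g2\big(\rho-b,G_\kappa(\rho-b)\big)+\varphi^*(1,\rho-b)+\tfrac12\big(p-p^*,K_\kappa(p-p^*)\big)\\&-(h,p)+\sum_{i<j}\kappa(x_{\gamma_i},x_{\gamma_j})\,u(\gamma_i,\gamma_j),\end{aligned}\tag{2.5}$$

$$e^{-F}=\sum_{\mathcal N\ge0}\frac1{\mathcal N!}\int\prod_{j=1}^{\mathcal N}\zeta(\gamma_j)\,m(d\gamma_j)\;e^{-H}.$$

The sum converges because $G_\kappa\ge\frac12$ as a quadratic form.

The **physical sample** is a square $\Omega$ with $\kappa=1$, $Y^*=0$, constant $\theta=(n,h)$ and activity $\zeta=e^{-V}$. The use of $G_\kappa$ in the first term is our boundary condition at the lateral edges. In (1.2) we average over the position of the origin in $\Omega$, and let $\Omega$ grow along any subsequence on which the two-point functions converge.

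Define the magnetostatic potential $\Phi$ and the three-component field $Y$ by

$$\Phi=gG_\kappa(\rho-b),\qquad Y=(\Phi,\;p-p^*),\qquad\text{so that}\quad-\partial H/\partial\theta(x)=Y^*+Y(x).\tag{2.6}$$

Let $W(\gamma)=H(X+\gamma)-H(X)$ be the cost of adding a line to a configuration $X$. Relabelling lines in the partition function gives the usual insertion identity

$$\Big\langle\sum_{\gamma\in X}O(\gamma,X)\Big\rangle=\int m(d\gamma)\,\zeta(\gamma)\,\big\langle e^{-W(\gamma)}O(\gamma,X+\gamma)\big\rangle.\tag{2.7}$$

### Local bounds

Call a system *admissible*, with constant $\Gamma$, if

$$|\theta|,|Y^*|\le\Gamma,\qquad b+\Gamma k\ge1/\Gamma,\qquad0\le\zeta\le\Gamma,\qquad\zeta\ge1/\Gamma\ \text{on vertical lines}.$$

Constants $C,c$ may depend on $\Gamma$ and the model. They never depend on $\Omega$, $\kappa$ or the realization of the disorder.

**Lemma 1.** *In an admissible system, for every $s>0$, the averages of $e^{s|\Phi(x)|}$, $e^{sN_0(x)}$ and $e^{s|W(\gamma)|}$ are at most $C_s$.*

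The proof is in Appendix A. By (2.6) and $\delta F/\delta\zeta(\gamma)=-\langle e^{-W(\gamma)}\rangle$, linear interpolation between two admissible systems with the same $\Omega,\kappa,Y^*$ gives

$$|F-F'|\le C\sum_x|\theta(x)-\theta'(x)|+C\int m(d\gamma)\,|\zeta(\gamma)-\zeta'(\gamma)|.\tag{2.8}$$

In the infinite sample $\rho-n=(1-P)\Phi/g$, with $1-\hat P(q)\le C|q|$. Since lines are continuous, $N_z-\rho$ is the divergence of a current bounded by a constant times the number of nearby lines. By Lemma 1, this current and $\Phi$ have finite second moments, and hence finite spectral measures. Thus $S_z$ is at most $q^2$ times a finite measure, which is the second bound in (1.5). Dominated convergence then gives $\bar S_z(\varepsilon)\to0$.

### A variance inequality

Let $\pi_x$ be the restriction of $m/m_0$ to vertical lines in cell $x$. For an ordered $j$-tuple $\xi$ of such lines set

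$$\lambda(\xi;X)=e^{H(X)-H(X+\xi)}\prod_{\gamma\in\xi}m_0\zeta(\gamma),\qquad E^j_x(X)=\sum_{\xi\subset X}\frac1{\lambda(\xi;X-\xi)}.$$

The sum is over ordered $j$-tuples of distinct vertical lines of $X$ in cell $x$. Iterating (2.7) gives

$$\langle E_x^j\,O\rangle=\int\pi_x^{\otimes j}(d\xi)\,\langle O(X+\xi)\rangle.\tag{2.9}$$

For $x\ne y$, inserting $\xi$ at $x$ multiplies each term of $E^l_y$ by the exponential of the interaction between the two tuples. Applying (2.9) and then (2.7),

$$\langle E^j_xE^l_y\rangle=e^{jlv}+O([x-y]^{-4}),\qquad v=gG_\kappa(x,y).$$

The term $v^2\sim|x-y|^{-2}$ is not summable. We cancel it by combining single and double insertions:

$$A_x=2E^1_x-\tfrac12E^2_x-\tfrac32 .$$

Then $\langle A_x\rangle=0$, and

$$\langle A_xA_y\rangle=4e^v-2e^{2v}+\tfrac14e^{4v}-\tfrac94+O([x-y]^{-4})=gG_\kappa(x,y)+O([x-y]^{-3}).\tag{2.10}$$

The last expression also holds for $x=y$. Indeed, for $j=1,2$,

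$$E^j_x\le CN_0(x)^j\exp\Big(j|\Phi(x)|+C\sum_y[x-y]^{-4}N_0(y)\Big),$$

which has a bounded second moment by Lemma 1.

Now let $O$ be a constant plus a sum of one-line terms, with each vertical line in cell $x$ contributing $o(x)$. By (2.9), $\langle A_xO\rangle=o(x)$. Expanding $\operatorname{Var}\big(O-\sum_x\chi(x)A_x\big)\ge0$ gives, for every real $\chi$,

$$\operatorname{Var}O\ge2(\chi,o)-g(\chi,G_\kappa\chi)-C(\chi,\chi).\tag{2.11}$$

First take $O=(o,N_z)$ in the physical sample. There $(\chi,G_\kappa\chi)$ is the supremum of $2(\chi,\psi)-(\psi,(1-P)\psi)$ over $\psi$ supported in $\Omega$, so $G_\kappa\le G$ as quadratic forms. Pass to the infinite sample with $o,\chi$ finitely supported, and then optimize $\chi$. The result is

$$n\int d^2q\,|\hat o|^2S^T_z\ \ge\ \int d^2q\,\frac{|\hat o|^2}{g\hat G+C}.$$

Since $o$ is arbitrary, (2.2) gives the first bound in (1.5). This completes Theorem 2. Averaging over a disc gives the lower bound in (1.4).

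Next vary the field as $\theta+s(\chi,\psi)$ in any admissible system. Take $O=(\chi,\Phi)+(\psi,p)$, for which $o=gG_\kappa\chi$. Then (2.11) gives

$$\frac{d^2F}{ds^2}=g(\chi,G_\kappa\chi)-\operatorname{Var}O\ \le\ C(\chi,\chi).\tag{2.12}$$

The long-range term has cancelled, for each realization of the disorder.

## 3. Strong Disorder

From now on the pinning has finite range, and $\|Z\|=(\mathbb EZ^2)^{1/2}$. The auxiliary squares below have sides that are powers of two.

### Cutting out a square

To cut a square $\Lambda$ of side $R$ out of an admissible system, multiply $\kappa(x,y)$ by $t$ whenever exactly one of $x,y$ lies in $\Lambda$. Also multiply $\zeta(\gamma)$ by $t$ whenever the lattice path of $\gamma$ meets both $\Lambda$ and its complement.

For $0\le t\le1$ the system stays admissible. The factor multiplying $\kappa$ is positive semidefinite, entrywise products preserve this property, and $k$ can only increase. At $t=0$ the system factorizes and $F=F_{\rm in}+F_{\rm out}$.

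Since $\dot G_\kappa=G_\kappa\dot P_\kappa G_\kappa$, we have

$$\frac{dF}{dt}=\sum_{x\in\Lambda}\langle Y(x)\cdot w(x)\rangle_t+O(R),\qquad w(x)=\sum_{y\in\Omega\setminus\Lambda}\kappa(x,y)J(x-y)Y(y),\tag{3.1}$$

where $J=\operatorname{diag}(P/g,K)$ and $\kappa$ is the matrix before the cut. The remainder comes from $u$ and from the changed activities, and is bounded by Lemma 1. As $|J(x)|\le C[x]^{-3}$, any cut changes $F$ by at most

$$CR\ln(2R).\tag{3.2}$$

Let $F_R(\theta)$ be the free energy of an isolated square with $\kappa=1$, $\zeta=e^{-V}$ and constant $\theta$. Cutting a square into quarters gives $|\mathbb EF_{2R}-4\mathbb EF_R|\le CR\ln2R$. Therefore $f=\lim R^{-2}\mathbb EF_R$ exists, and

$$|\mathbb EF_R-R^2f|\le CR\ln2R.\tag{3.3}$$

The quantity $F_R$ depends on $O(R^2)$ independent variables. By (2.8), resampling one of them changes it by $O(1)$. The Efron–Stein inequality bounds the variance by half the sum of the mean squares of these changes [21], so

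$$\|F_R-\mathbb EF_R\|\le CR.\tag{3.4}$$

The constants $Y^*$ affect only the edges. Because $G_\kappa k=1$, the physical sample has the same Gibbs measure as the system with any given $Y^*$ and with

$$b(x)=n+\varphi^*k(x)/g,\qquad h(x)=h-\sum_{y\in\Omega}K(x-y)p^*.\tag{3.5}$$

That system is admissible for large $\Gamma$, and its potential is the physical one minus $\varphi^*$. By (2.1) and (2.4), both corrections in (3.5) are $O(1/d)$ at distance $d$ from the edge. For a sample of side $R$ the two Hamiltonians differ by a constant of order $R\ln R$. Hence, by (2.8), $f$ does not depend on $Y^*$.

By (2.12), $f-Cn^2$ is locally concave. Alexandrov's theorem states that a concave function has a second-order Taylor expansion almost everywhere [22]. Almost every $\theta$ is therefore regular. Fix a regular $\theta_0$, choose

$$Y^*=-\nabla f(\theta_0),$$

and represent the physical sample by (3.5).

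### From free energies to fluctuations

Call a square $\Lambda$ in an admissible system *standard* if three conditions hold:

- $\kappa=1$ on $\Lambda\times\Lambda$;
- for each $y\notin\Lambda$, $\kappa(x,y)$ is independent of $x\in\Lambda$;
- $\zeta=e^{-V}$ for lines whose lattice paths lie in $\Lambda$.

Subsquares of a standard square are standard. A standard square remains so while it is being cut out.

Let $\Lambda$ be standard with side $r$, and write $Y(\Lambda)=\sum_{x\in\Lambda}Y(x)$. Let $F(\delta)$ be the free energy after a constant $\delta$ is added to $\theta(x)$ inside $\Lambda$. For $|\delta|\le\eta_0$, a small constant, this system is admissible with constant $2\Gamma$, and (1.3) applies. Define

$$\Delta(\delta)=F(\delta)-F_{\rm out}-r^2f(\theta_0+\delta).$$

Note that $F_{\rm out}$ does not depend on $\delta$. The error $\Delta$ is the sum of four terms:

(a) the cost of the cut;

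(b) the cost of replacing $\theta(x)+\delta$ by $\theta_0+\delta$ in the isolated square, which is at most $C\sum_{x\in\Lambda}|\theta(x)-\theta_0|$;

(c) the fluctuation $F_r-\mathbb EF_r$ at $\theta_0+\delta$;

(d) the finite-size correction $\mathbb EF_r-r^2f$ at $\theta_0+\delta$.

**Lemma 2.** *Let $r^{-1/2}\le\eta\le\eta_0$. If $\|\Delta(\delta)\|\le Cr^2\eta^2$ for all $|\delta|\le\eta$, then $\mathbb E\langle|Y(\Lambda)|^2\rangle\le C'r^4\eta^2$.*

*Proof.* Let $e$ be one of the three coordinate vectors, with density component $e_1$. By (2.5),

$$\Psi(s):=F(0)-F(se)-sr^2\,e\cdot Y^*=\ln\big\langle \exp(s\,e\cdot Y(\Lambda))\big\rangle-\tfrac g2s^2e_1^2\,(1_\Lambda,G_\kappa1_\Lambda).\tag{3.6}$$

Regularity gives $\Psi(\pm\eta)\le Cr^2\eta^2+|\Delta(0)|+|\Delta(\pm\eta e)|$. By (2.12), $\Psi(s)+Cr^2s^2$ is convex, and it vanishes at $s=0$. Hence $\Psi(s)\le U|s|$ for $|s|\le\eta$, where

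$$U=C_1r^2\eta+\eta^{-1}\big(|\Delta(0)|+|\Delta(\eta e)|+|\Delta(-\eta e)|\big),\qquad C_1\ge1.$$

We have $U\ge r^{3/2}$ and $\|U\|\le Cr^2\eta$.

For each realization of the disorder choose $s=\pm1/U$, which lies in $[-\eta,\eta]$. Since $(1_\Lambda,G_\kappa1_\Lambda)\le Cr^3$, the last term of (3.6) is bounded. Thus $\langle\cosh(e\cdot Y(\Lambda)/U)\rangle\le C$, and so $\langle(e\cdot Y(\Lambda))^2\rangle\le CU^2$. Average over the disorder and sum over $e$. ∎

As a first application, suppose that $|\theta(x)-\theta_0|\le r^{-1/2}$ on $\Lambda$. By (3.2)–(3.4), all four terms of $\Delta$ have norm at most $Cr^{3/2}$. Lemma 2 with $\eta=r^{-1/4}$ yields

$$\mathbb E\big\langle|r^{-2}Y(\Lambda)|^2\big\rangle\le Cr^{-1/2}.\tag{3.7}$$

For bounded $r$ this follows directly from Lemma 1. The estimate is not optimal, but it holds in every admissible environment, including a partly completed cut.

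### Removing the logarithm

**Lemma 3.** *Let $\Lambda$ be standard with side $R$, and let $|\theta(x)-\theta_0|\le R^{-1/4}$ on $\Lambda$. Then the cost of cutting out $\Lambda$ has norm at most $CR$.*

*Proof.* Let $d(x)\ge1$ be the distance from $x$ to the complement of $\Lambda$ in the maximum norm. For a subsquare $Q$ let $d_Q=\min_Qd(x)$. Partition $\Lambda$ into the maximal dyadic subsquares $Q$ whose side $r$ satisfies $r^2\le d_Q$. Maximality gives $d_Q\le4r^2+2r\le6r^2$.

Since $r\le R^{1/2}$, we have $|\theta-\theta_0|\le r^{-1/2}$ on $Q$. So (3.7) applies to every $Q$, at every stage $t$ of the cut.

Fix a cell $x_Q\in Q$. In (3.1) the factor $\kappa(x,y)$ does not depend on $x$. Lemma 1 and the bounds on $J$ and $\nabla J$ therefore give, for $x\in Q$ and every realization,

$$\langle|w(x_Q)|^2\rangle_t^{1/2}\le C/d_Q,\qquad\langle|w(x)-w(x_Q)|^2\rangle_t^{1/2}\le Cr/d_Q^2 .$$

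Write

$$\sum_{x\in Q}Y(x)\cdot w(x)=Y(Q)\cdot w(x_Q)+\sum_{x\in Q}Y(x)\cdot\big(w(x)-w(x_Q)\big).$$

Apply the Schwarz inequality to the thermal averages, using (3.7) in the first term and Lemma 1 in the second. This gives

$$\Big\|\sum_{x\in Q}\langle Y(x)\cdot w(x)\rangle_t\Big\|\le Cr^2\Big(\frac{r^{-1/4}}{d_Q}+\frac r{d_Q^2}\Big)\le C\sum_{x\in Q}d(x)^{-9/8}.$$

There are at most $4R$ cells at each distance $d$, and $\sum_dd^{-9/8}$ converges. Summing over $Q$ and integrating (3.1) over $t$ proves the lemma. ∎

### The upper bound

Let $\Lambda$ have large side $\ell$ and lie at distance at least $\ell$ from the edge of the physical sample. By (3.5), $|\theta(x)-\theta_0|\le C/\ell$ on $\Lambda$. Let $|\delta|\le\ell^{-1/2}$.

Terms (a), (b) and (c) have norm $O(\ell)$, by Lemma 3, (2.8) and (3.4) respectively. For (d), note that $|\delta|\le R^{-1/4}$ as long as $R\le\ell^2$. In that range Lemma 3 gives $|\mathbb EF_{2R}-4\mathbb EF_R|\le CR$ at $\theta_0+\delta$. For larger $R$ we use (3.2). Summing over $R=\ell,2\ell,4\ell,\dots$,

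$$\big|\ell^{-2}\mathbb EF_\ell-f\big|\le C\sum_{\ell\le R\le\ell^2}\frac1R+C\sum_{R>\ell^2}\frac{\ln R}R\le\frac C\ell .$$

Thus $\|\Delta(\delta)\|\le C\ell$. Lemma 2 with $\eta=\ell^{-1/2}$ gives

$$\mathbb E\big\langle|\ell^{-2}Y(\Lambda)|^2\big\rangle\le C/\ell.\tag{3.8}$$

This bound passes to the infinite sample. The Fourier transform of $\ell^{-2}1_\Lambda$ is bounded below in modulus for $|q|\le1/\ell$. The spectral measure of $Y$ therefore gives the disc $|q|\le\varepsilon$ a mass of at most $C\varepsilon$.

Finally, by (2.3) and (2.6),

$$N_L-n=g^{-1}(1-P)\Phi-\tfrac12\operatorname{div}(p-p^*).$$

Both operators have Fourier symbols of order $|q|$. Hence $\int_{|q|\le\varepsilon}S_L\,d^2q\le C\varepsilon^3$, which completes the proof of Theorem 1. ∎

### Fields along the c axis

The fields with $h=0$ form a null set, so they deserve a separate statement. Theorem 1 covers them whenever (1.3) holds. The following conclusions require no such assumption.

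**Corollary.** *Let $h=0$. For almost every $n$:*

1. *If all lines are vertical, (1.4) holds.*
2. *For flexible lines, the structure factor of $\rho=\frac12(N_0+N_L)$ has disc average at most $C\varepsilon\ln(1/\varepsilon)$.*
3. *The same bound holds for $\bar S_L(\varepsilon)$ in a mirror-symmetric sample.*

Mirror symmetry here means two things. Under $m$, the two halves of a line, read from its midpoint, are independent and identically distributed given that point. Also, $V$ and $u$ are sums of identical functionals of the two halves. Clean and columnar samples with equal-depth interactions are examples, if the wandering bound is imposed from the midpoint.

*Proof.* The function $f(\cdot,0)$ satisfies (1.3) for almost every $n$. In case 1, $f$ does not depend on $h$, so these points are regular.

For case 2, take $\varphi^*=-\partial_nf$ and $p^*=0$. The proof of Lemma 2 treats each component separately. Apply it to $\Phi$ alone, with (3.2)–(3.4) and $\eta^2=\ell^{-1}\ln\ell$.

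For case 3 we use reflection positivity [23]. Given the midpoints, the two halves of the slab are coupled only by the factor $\exp\{\frac g4(N_0-n,(G-G_\kappa)(N_L-n))\}$. This is a positive semidefinite kernel, because $G\ge G_\kappa$ as forms. Hence $\langle(o,N_0-n)(o,N_L-n)\rangle\ge0$ for real $o$. It follows that $\langle(o,N_L-n)^2\rangle\le2\langle(o,\rho-n)^2\rangle$. ∎

## 4. Discussion

Theorem 1 shows that the linear law of [4] does not depend on Gaussian fluctuations. It holds in whatever equilibrium phase the lines form, and its upper bound includes the frozen, disorder-induced part of the pattern.

The theorem also fixes the fluctuations of the number of tips in a disc of radius $R$, counting each boundary cell by its area inside the disc. The Fourier transform of this window is $2\pi RJ_1(qR)/q$ times the form factor of a cell, plus $O(R^{1/2})$. Its square is at most $C\min(R^4,R/q^3)$, and has mean of order $R/q^3$ over each octave with $1/R\ll q\ll1$. By (1.4) and (1.5), each such octave contributes an amount of order $R$. The variance therefore lies between $cR\ln R$ and $CR\ln R$.

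The loss of hyperuniformity predicted in [7–9] for finite thickness or correlated defects can describe an intermediate range of wave vectors. By Theorem 2 it cannot persist to $q=0$ in our model, which retains the stray field. This is true even for planar defects.

There is no conflict with existing decorations. At $T=88\,$K and $n=1\,\mu{\rm m}^{-2}$ one has $s_0\approx2\times10^{-4}\,\mu$m, well below the measured slopes of $5\times10^{-3}$ to $10^{-2}\,\mu$m quoted in [4]. Our constants depend on the thickness, temperature, pinning strength and cutoffs, so they do not locate the crossover to the asymptotic regime. Field-cooled patterns may also be out of equilibrium at long wavelengths.

Three questions remain open. The upper bound is for a disc average and does not exclude weak Bragg peaks at small $q$. We have proved that $s_0$ is a lower bound on the slope, but not that it is attained; equality would require, in particular, that the disorder contribution be $o(q)$, as hydrodynamics predicts. Finally, at exceptional fields where (1.3) fails, we have shown hyperuniformity but not the sharp upper bound.

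## Appendix A. Local Bounds on the Potential and the Density

We prove Lemma 1. All averages below are finite because $\Omega$ is finite. Write $N=N_0$ and $\Phi_-=\max(-\Phi,0)$. From (2.5) and (2.6),

$$\Phi-P_\kappa\Phi=g(\rho-b),\tag{A.1}$$

$$W(\gamma)=(a_\gamma,\Phi)+(p_\gamma,K_\kappa p)+\sum_j\kappa(x_\gamma,x_{\gamma_j})u(\gamma,\gamma_j)+O(1).\tag{A.2}$$

Adding one line changes $\Phi$ and $W$ by $O(1)$.

**A maximum principle.** For real $s$ let $M_s=\max_x\langle e^{s\Phi(x)}\rangle$, attained at $x$. If $M_s\le e^{sg\Gamma}$ there is nothing to prove, so assume the opposite. The weights $P_\kappa(x,y)$ and $k(x)$ add to one. Convexity of the exponential and (A.1) give

$$\sum_yP_\kappa(x,y)e^{s\Phi(y)}+k(x)e^{sg\Gamma}\ge e^{s\Phi(x)}\big\{1-sg\,(\rho-b-\Gamma k)(x)\big\}.$$

The average of the left side is at most $M_s$. Since $1/\Gamma\le b+\Gamma k\le2\Gamma$, it follows that

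$$\langle\rho(x)e^{s\Phi(x)}\rangle\ge M_s/\Gamma\quad(s>0),\qquad\langle\rho(x)e^{s\Phi(x)}\rangle\le2\Gamma M_s\quad(s<0).\tag{A.3}$$

**Negative potentials.** Let $s=-\tau<0$. For a vertical line in cell $x$, (2.1) and (A.2) give $W\le\Phi(x)+C(P_\kappa\rho)(x)+C$. By (A.1),

$$gP_\kappa\rho\le g(\rho+P_\kappa\rho)\le\Phi-P_\kappa^2\Phi+C .$$

Thus $W\le(1+\alpha)\Phi(x)-\alpha P^2_\kappa\Phi(x)+C$ for a constant $\alpha>0$. Keeping only vertical lines in (2.7) and using (A.3), we obtain

$$\langle Z\rangle\le C_\tau M_{-\tau},\qquad Z=\exp\{-(\tau+1+\alpha)\Phi(x)+\alpha P^2_\kappa\Phi(x)\}.$$

Jensen's inequality gives $\langle e^{-\tau P_\kappa^2\Phi(x)}\rangle\le\max(M_{-\tau},1)$. Now apply Hölder's inequality to the identity

$$e^{-\tau\Phi(x)}=Z^{\tau/(\tau+1+\alpha)}\big(e^{-\tau P^2_\kappa\Phi(x)}\big)^{\alpha/(\tau+1+\alpha)}.$$

The result is

$$M_{-\tau}\le C_\tau\max(M_{-\tau},1)^{(\tau+\alpha)/(\tau+1+\alpha)}.$$

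The exponent is less than one, so $M_{-\tau}$ is bounded. Hence $\Phi_-$ has bounded exponential moments of every order.

**Densities.** This step is a superstability estimate in the spirit of Ruelle [24]. Let $\omega(x)=\max(1-|x-x_0|/R,0)$, $\omega_j=\omega(x_{\gamma_j})$ and $W_j=H(X)-H(X-\gamma_j)$. Since $We^{-W}\le1$, (2.7) gives

$$\Big\langle\sum_j\omega_j^2W_j\Big\rangle\le CR^2.\tag{A.4}$$

We bound the left side from below. By (A.1), $\Phi\ge g\rho-P_\kappa\Phi_--C$. Also $(a_{\gamma_j},\rho)\ge N(x_{\gamma_j})/4$. The bound on $\Phi_-$ and the Schwarz inequality then show that the first and last terms of (A.2) contribute at least

$$c\sum_x\omega(x)^2\langle N(x)^2\rangle-CR^2 .$$

The nonnegative part of $u$ may be dropped. The remaining interactions form a positive semidefinite matrix $I_{ij}$, with $|I_{ij}|\le C[x_{\gamma_i}-x_{\gamma_j}]^{-3}$. Therefore

$$\sum_{ij}\omega_i^2I_{ij}=\sum_{ij}\omega_i\omega_jI_{ij}+\tfrac12\sum_{ij}(\omega_i-\omega_j)^2I_{ij}\ge-C\sum_x\sigma(x)N(x)^2,$$

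where

$$\sigma(x)=\sum_y\frac{(\omega(x)-\omega(y))^2}{[x-y]^3}\le\frac CR\Big(1+\frac{|x-x_0|}R\Big)^{-3}.$$

Choose $x_0$ to maximize $\mathcal Q=\sum_{|x-x_0|\le R/2}\langle N(x)^2\rangle$. Covering the plane by discs of radius $R/2$ gives $\sum_x\sigma(x)\langle N(x)^2\rangle\le C\mathcal Q/R$. So (A.4) becomes

$$c\,\mathcal Q\le CR^2+C\mathcal Q/R .$$

Taking $R$ to be a sufficiently large constant gives $\langle N(x)^2\rangle\le C$ for all $x$.

Reweighting the Gibbs measure by $e^{sN(x)}$ multiplies some activities by $e^s$. This produces another admissible system, with constant $\Gamma e^s$ and average $\langle\cdot\rangle'$. By convexity and the bound just proved,

$$\ln\langle e^{sN(x)}\rangle\le s\langle N(x)\rangle'\le C_s .$$

**Positive potentials.** Let $s\ge1$. For a line with end cells $x$ and $x'$, (A.2) gives

$$W(\gamma)\ge\tfrac12\Phi(x)-\Xi,\qquad\Xi=\tfrac12\Phi_-(x')+C\sum_y[x-y]^{-3}N(y)+C .$$

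By the two preceding steps and Jensen's inequality, $\Xi$ has bounded exponential moments of every order. The lines with an end in cell $x$ have bounded total weight. Thus (A.3), (2.7) and Hölder's inequality give

$$M_s\le C_s\sup_\gamma\big\langle e^{(s-1/2)\Phi(x)+\Xi}\big\rangle\le C_s'M_s^{1-1/(2s)},$$

so $M_s$ is bounded. The bound on $W$ now follows from (A.2). ∎
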